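\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lag}{\mathcal L}

\title{Coordinating Treatment and Recommendation\\ with a Noisy Test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A sender rations a treatment among privately informed agents and then recommends some of them to a receiver. \citet{GY} solve this problem when the sender eventually observes every type, so that every lie is caught. We let the sender see only a noisy score, which destroys the reduction behind their solution and violates single crossing. Our main result gives the shape of every optimal mechanism when only treated agents can be recommended. It holds for every continuous positive prior density and for a broad class of tests, at any noise level. Treatment is U-shaped in quality, and agents above the trough choose tracks in which the odds of treatment and the passing standard rise together, continuously. Coordination secures a sharp constant fraction of the perfect-verification value with any test, so its advantage over separated design is unbounded. For small Gaussian noise we find the exact first-order loss, also in the original model where untreated agents can be recommended. No menu of fixed size attains it.
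\end{abstract}

\section{Introduction}

An institution that invests in people or firms and then vouches for them rarely finds out exactly how good they are. A graduate program sees exam results before it writes letters. An accelerator sees a few months of sales before it introduces founders to investors. We call the institution the sender, its scarce support the treatment, and the outside evaluator the receiver. The sender wants as many acceptances as possible, and must hand out treatment before any evidence arrives.

\citet{GY} show that such a sender should use the promise of a recommendation to steer treatment. Their optimal mechanism is a menu of two contracts, under which agents of middling quality are treated less often than both the best and the worst. The solution depends on the sender's observing each type exactly. A misreport is then always punished, the incentive constraints collapse to a common floor on utility, and the problem can be solved one type at a time.

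This paper asks what the sender should do when the evidence is noisy. An unlucky honest agent now looks like a liar, so no punishment is free. Each contract offers a different payoff to every type, and every pair of types contributes an incentive constraint. The constraints cannot be reduced to local ones in the usual way. A lower passing standard is worth little to a weak agent, who fails regardless, and little to a strong agent, who passes regardless. Single crossing therefore fails.

Our main result, Theorem~\ref{thm:main}, determines the shape of the solution without first identifying which constraints bind. It concerns \emph{closed} programs, which can recommend only the agents they have treated. In every optimal mechanism, the probability of treatment falls with quality up to a cutoff and rises after it. An agent above the cutoff is recommended exactly when he is treated and his score clears a standard. Better agents choose better odds of treatment and higher standards, and neither has jumps. If the cutoff is interior, the worst agents are treated strictly more often than the best, unless both are treated for sure. The result needs no hazard-rate condition on the prior and no bound on the noise.

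The two arms of the U serve different purposes. On the right arm, the sender pays agents in recommendations in order to save treatment. On the left arm, she pays them in treatment in order to keep them out of the recommended pool. The second use requires almost no evidence, and this changes the case for coordination. The benchmark is a separated design, which treats at random and recommends the highest scores. With perfect verification, coordination beats it by a bounded factor. As the test deteriorates, the benchmark's value goes to zero, while coordination keeps a fixed fraction of the perfect-verification value. Theorem~\ref{thm:value} gives the best possible fraction.

We then turn to \emph{open} programs, which can also recommend untreated agents, as in \citet{GY}. We do not prove the full U-shape there. We show that the single standard and the priority of the worst agents persist for every test in our class. For Gaussian noise with small standard deviation $\sigma$, Theorem~\ref{thm:precise} shows that either kind of program loses an explicit constant times $\sigma/\sqrt{\log(1/\sigma)}$. A menu of $K$ contracts loses at least a constant times $\sigma/K$. Thus the non-monotone allocation of Guo and Yan survives noise, but the optimality of their two-contract menu does not.

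\subsection*{Related Literature}

The closest paper is \citet{GY}, which combines screening with persuasion in the sense of \citet{KG}; see \citet{Dworczak} for another mechanism that discloses information to a third party. We take from Guo and Yan the environment, the separated benchmark, and the use of two multipliers for capacity and obedience. The idea that treatment can be non-monotone is theirs, and our cutoff has the same formula as their lowest cutoff.

Exact verification also underlies the allocation mechanisms of \citet{BDL} and \citet{MZ}. \citet{BK} study probabilistic tests. \citet{PS} assign objects using a noisy signal and find that agents choose among tracks defined by thresholds, and \citet{SS} obtain threshold verdicts in a model of trials. In these last two papers the evidence precedes the allocation. Here one good is allocated before the evidence and another after it, and the exchange between them produces the U. \citet{MWB} solve a grading problem under exact verification, and give mechanisms for noisy verification that need not be optimal.

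Screening without single crossing is studied by \citet{AM}, \citet{Schottmuller}, and \citet{APV}, and signaling under double crossing by \citet{CIS}. Non-monotone allocations and the pooling of distant types are familiar from that work, as is the technique of smoothing a jump. There the agent chooses a scalar. Our contracts contain a whole function of the score, so a reduction to finitely many parameters has to be proved.

That reduction builds on two classical ideas. \citet{Innes} replaces a monotone contract by a threshold contract, using a monotone likelihood ratio. In a screening problem, such a replacement deters lower types but attracts higher ones. We match both the level and the slope of the agent's payoff, and a sign-change argument of the kind in \citet{Karlin} shows that the new contract deters both.

Section~\ref{sec:model} describes the model. Section~\ref{sec:optimal} states and explains the results for closed programs. Section~\ref{sec:open} treats open programs and precise tests. Sections~\ref{sec:applications} and~\ref{sec:conclusion} give applications and conclude. Proofs are in the appendices.

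\section{Model}\label{sec:model}

\subsection{Environment}

A sender faces a receiver and a unit mass of agents. An agent privately knows his type $\theta\in[0,1]$, whose distribution $F$ has a continuous positive density $f$. The sender can treat a mass $\kappa\in(0,1)$. A treated agent has quality $y(\theta)$, where $y$ is continuous and strictly increasing. The receiver sees only whether an agent is recommended, and accepts the recommended agents if their mean quality is at least $\tau$. An agent gains $u>0$ from treatment and $1$ from acceptance. The sender maximizes the mass accepted.

In a \emph{closed} program, only treated agents can be recommended. This is the case if the sender evaluates only her own participants. It is also the case if the receiver sees treatment status and no untreated agent meets the bar. Programs are closed until Section~\ref{sec:open}. We assume
\[
\int y\D F<\tau<y(1),
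\]
so that some treated agents are acceptable but a random one is not.

The sender never observes $\theta$. After treatment she observes a score $z\in\R$ with density $g(z\mid\theta)>0$. Both $g$ and $\partial_\theta g$ are continuous, and are bounded in absolute value by an integrable function of $z$. We write $\E_\theta$ for expectation given $\theta$, and set
\[
S(t\mid\theta)=\Pr(z\ge t\mid\theta),\qquad s(z\mid\theta)=\partial_\theta\log g(z\mid\theta).
\]

\begin{assumption}\label{ass:test}
For each $\theta$, the function $s(\cdot\mid\theta)$ is strictly increasing. For each $\theta'\ne\theta$, the likelihood ratio $g(z\mid\theta')/g(z\mid\theta)$ is a strictly convex function of $s(z\mid\theta)$.
\end{assumption}

The first part is a monotone likelihood ratio. The second is a differential form of total positivity of order three. Both hold for the Gaussian test $z=\theta+\sigma N$, with $N$ standard normal and any $\sigma>0$, since the likelihood ratio is exponential in $s$. They hold for the same reason in exponential families with natural parameter $\theta$. They also hold for logistic noise of scale $\sigma$. There the ratio is $e^{-\delta}(1-x+xe^{-\delta})^{-2}$, with $x=(1+\sigma s)/2$ and $\delta=(\theta'-\theta)/\sigma$.

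\subsection{Direct Mechanisms}

The sender commits to a mechanism. Agents then report, treatment is drawn, scores are realized, and recommendations are made. As in \citet{GY}, it suffices to consider direct mechanisms with a binary recommendation.

A report determines a treatment probability $p$ and a probability $q(z)$ of recommendation for a treated agent with score $z$. We require $q$ to be nondecreasing, since otherwise an agent could gain by performing badly on purpose. The two-contract menu of Guo and Yan meets this requirement. Put $w=pq$. A \emph{contract} is then a pair $c=(p,w)$, with $p\in[0,1]$ and $w:\R\to[0,p]$ nondecreasing. A mechanism is a measurable assignment of contracts $c(\theta)=(p(\theta),w_\theta)$ to types.

Two kinds of contract will matter. The \emph{track} $(p,t)$ has $w=p\one\{z\ge t\}$, and we call $t\in[-\infty,\infty]$ its \emph{standard}. A \emph{two-level contract} has $w=\rho p\one\{z\ge t\}$ for some $\rho\in[0,1]$.

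\subsection{Receiver Obedience and Agent Incentives}

Type $\theta$ is recommended with probability $Q(\theta)=\E_\theta w_\theta$. The receiver obeys if $\int(y-\tau)Q\D F\ge0$. A contract $c$ has the \emph{schedule} $a_c$ and the \emph{payoff curve} $h_c$ given by
\[
a_c(z)=up+w(z),\qquad h_c(\theta)=\E_\theta a_c.
\]
A truthful agent gets $U(\theta)=h_{c(\theta)}(\theta)=up(\theta)+Q(\theta)$. Incentive compatibility says that the payoff curve of every contract in use lies weakly below $U$.

\subsection{Sender's Problem}

The sender's value is
\begin{equation}\label{eq:problem}
\begin{aligned}
V=\max_{c(\cdot)}\quad&\int Q\D F\\
\text{s.t.}\quad&\int p\D F\le\kappa,&&\text{(Capacity)}\\
&\int(y-\tau)Q\D F\ge0,&&\text{(Obedience)}\\
&U(\theta)\ge h_{c(\hat\theta)}(\theta)\quad\text{for all }\theta,\hat\theta.&&\text{(IC)}
\end{aligned}
\end{equation}
With $P=\sup p$, (IC) implies $U\ge uP$. Under perfect verification this inequality is all that remains of (IC), because a liar can be denied any recommendation \citep{GY}. We write $V_0$ for the value of that relaxed problem, so that $V\le V_0$ for every test.

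\section{Optimal Direct Mechanism}\label{sec:optimal}

Let $\lambda\ge0$ and $\eta>0$ be multipliers on capacity and obedience, whose existence is shown in Lemma~\ref{lem:dual}. Define
\begin{equation}\label{eq:prices}
\Lambda=\frac\lambda\eta,\qquad H=\tau-\frac1\eta,\qquad
\theta^*=\min\Bigl\{\theta\in[0,1]:y(\theta)\ge H-\frac\Lambda u\Bigr\}.
\end{equation}
Since $H<\tau<y(1)$, the cutoff $\theta^*$ lies in $[0,1)$.

\begin{theorem}\label{thm:main}
In a closed program, an optimal direct mechanism exists. Up to a null set of types, every optimal mechanism has the following form.
\begin{enumerate}
\item[(i)] Each type $\theta\in(\theta^*,1)$ receives a track $(p(\theta),t(\theta))$ with $t(\theta)<\infty$. The functions $p$ and $t$ are continuous and nondecreasing on this interval, and $p(\theta)<p(\theta')$ if and only if $t(\theta)<t(\theta')$.
\item[(ii)] On $(0,\theta^*)$, the function $p$ is nonincreasing and at least $p(\theta^*+)$, and $Q$ is nondecreasing. These types can be given two-level contracts without changing any type's $p$ or $Q$.
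\item[(iii)] If $\theta^*>0$, then $p(0+)\ge p(1-)$. The inequality is strict unless both sides equal one.
\end{enumerate}
\end{theorem}

Treatment is thus U-shaped, and is lowest just above $\theta^*$. The test affects the location of the trough only through the two multipliers. An arm may be flat, and the left arm may be empty. Section~\ref{sec:open} gives conditions under which treatment strictly falls and then strictly rises.

\subsection{Separated-Design Benchmark}

A sender who designs the two stages separately offers everyone the same contract. Her best choice treats each agent with probability $\kappa$ and uses the standard $t^S$ defined by $\E[y\mid z\ge t^S]=\tau$. If no such standard exists, she recommends nobody. Call her value $V^S$, and call it $V_0^S$ when she observes types.

\begin{corollary}\label{cor:strict}
Fix $F$, $y$, $\tau$, $\kappa$ and the test. Then $V>V^S$ for all but at most one value of $u$.
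\end{corollary}

The size of the gain depends sharply on the test.

\begin{theorem}\label{thm:value}
In a closed program, every test gives
\[
V\ge\frac{u^2}{1+u+u^2}\,V_0,
\]
and no larger constant holds in all environments. Under perfect verification, $V_0\le(1+1/u)V_0^S$. Under the Gaussian test, $V^S/V\to0$ as $\sigma\to\infty$.
\end{theorem}

The lower bound comes from two tracks that ignore the score:
\begin{equation}\label{eq:blind}
\text{a \emph{buyout} }(P,+\infty)\qquad\text{and a \emph{guarantee} }\Bigl(\frac{uP}{1+u},-\infty\Bigr).
\end{equation}
Each gives every type the payoff $uP$, so the sender can assign the guarantee to the best agents only. The indifference is inessential. If the guarantee is given a very low finite standard, with its treatment probability adjusted to keep the marginal type indifferent, then all other types have strict preferences. The cost of this change is arbitrarily small.

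\subsection{Intuition for Theorem~\ref{thm:main}}

Put $b(\theta)=y(\theta)-H$ and $\gamma(\theta)=\Lambda+ub(\theta)$. An optimal mechanism maximizes, among all incentive compatible mechanisms,
\begin{equation}\label{eq:lagrangian}
\Lag=\int(bQ-\Lambda p)\D F=\int(bU-\gamma p)\D F.
\end{equation}
Hold an agent's utility fixed. One more unit of treatment costs the sender $\Lambda$ and displaces $u$ units of recommendation, each worth $b$. So $\gamma$ is the net cost of paying this agent in treatment. It is negative below $\theta^*$ and positive above.

Above $\theta^*$, the sender wants to deliver each agent's utility with as little treatment as possible. She cannot simply recommend all treated agents, because lower types would claim the same deal. She must fail some of them, and she deters the most imitation per failure by failing the lowest scores. A better agent is less afraid of a given standard, so he accepts a higher one in return for better odds of treatment.

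Below $\theta^*$, a recommendation does so much damage to the pool that treatment is the cheaper currency. The weakest agents expect little from any test, so they are the most willing to give up recommendation for treatment. Somewhat better agents have a real chance of passing, and they keep more of it.

Noise also breaks the tie between the two ends of the type space. Under perfect verification, the worst agent gains only treatment by imitating the best. With noise, he also gains a chance of passing by luck. Buying him out of that chance takes additional treatment.

\subsection{Implementation}

Agents need not report types. The sender can publish a menu in which each entry lists a treatment probability, a standard, and the probability that a treated agent who meets the standard is recommended. For the entries chosen above $\theta^*$, the last probability is one. These entries form either a single track or a connected ladder of tracks.

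Wherever $t$ is finite, the incentive constraints between nearby types on the ladder give
\[
\D\log p(\theta)=\frac{g(t(\theta)\mid\theta)}{u+S(t(\theta)\mid\theta)}\D t(\theta).
\]
The standards therefore determine the treatment probabilities up to scale. The fraction is the rate at which an agent will trade treatment for leniency. For the Gaussian test and a fixed standard, it is hump-shaped in $\theta$, which is the failure of single crossing noted in the introduction.

\subsection{A Proof Sketch of Theorem~\ref{thm:main}}

The proof uses three changes to a mechanism, each of which preserves all incentive constraints.

The first is replacement. For any contract and any type, there is a track with weakly less treatment whose payoff curve is tangent to the original curve at that type. The difference between the two schedules is negative, then positive, then negative. Assumption~\ref{ass:test} then puts the new curve below the old one at every other type. This yields tracks above $\theta^*$, and the same sign argument orders them.

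The second is insertion. If the tracks jump at some type, we average the two tracks at the jump and replace the average by a track. This strictly saves treatment. Making the new track slightly attractive gives a first-order saving at a second-order cost in rents.

The third is deletion. Take $\hat\theta\le\theta^*$, and withdraw the contracts of all lower types that receive less treatment than $\hat\theta$. We show that these types then choose contracts with at least as much treatment as $\hat\theta$. Their utility falls and their treatment rises, and the sender gains from both. Appendix~\ref{app:main} gives the details.

\section{Open Programs and Precise Tests}\label{sec:open}

We now return to the specification of \citet{GY}. Untreated quality is $\theta$, and treated quality is $y(\theta)=\theta+v$ with $v>0$. Every agent has a score, measured net of the known treatment effect. In an \emph{open} program, a contract also contains a nondecreasing function $w^0:\R\to[0,1-p]$. It gives the probability of being untreated and recommended at each score, and is added to the schedule.

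Write $Q^0(\theta)=\E_\theta w^0_\theta$. The objective gains the term $\int Q^0\D F$, and obedience gains the term $\int(\theta-\tau)Q^0\D F$. As before, $V_0$ is the value when (IC) is replaced by $U\ge uP$. For open programs we assume $\int\theta\D F+v\kappa<\tau<1+v$.

\begin{proposition}\label{prop:open}
In an open program, an optimal mechanism exists. Define $\theta^*$ by \eqref{eq:prices}. In every optimal mechanism, almost every type above $\theta^*$ faces a single standard when treated, and is recommended if and only if he meets it. If $\theta^*>0$, then for every $\varepsilon>0$,
\[
\operatorname*{ess\,sup}_{[0,\varepsilon]}p=\sup_{[0,1]}p\ \ge\ \operatorname*{ess\,sup}_{(\theta^*,1]}p,
\]
and the inequality is strict unless both sides equal one.
\end{proposition}

We can say more when the test is precise. For open programs, \citet[Theorem~1]{GY} show that the perfect-verification solution has the form
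\begin{equation}\label{eq:GY}
(p,Q,Q^0)=
\begin{cases}
(P,P,1-P),&\theta\in(\theta_3,1],\\
(P,P,0),&\theta\in(\theta_2,\theta_3],\\
\bigl(\frac{uP}{1+u},\frac{uP}{1+u},0\bigr),&\theta\in(\theta_1,\theta_2],\\
(P,0,0),&\theta\in[0,\theta_1].
\end{cases}
\end{equation}
We study the case in which all the groups are present, except that a closed program has no top group.

\begin{assumption}\label{ass:interior}
The perfect-verification problem has a solution \eqref{eq:GY} with $P=P^*\in(0,1)$ and $0<\theta_1<\theta_2<\theta_3$. Here $\theta_3<1$ in an open program and $\theta_3=1$ in a closed one.
\end{assumption}

The multiplier $\lambda$ on capacity in that problem is then unique and positive, as Appendix~\ref{app:precise} shows. Let $V_\sigma$ be the value under the Gaussian test.

\begin{theorem}\label{thm:precise}
Let the program be open or closed, and let Assumption~\ref{ass:interior} hold.
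\begin{enumerate}
\item[(i)] As $\sigma\to0$,
\[
V_0-V_\sigma=(1+o(1))\,\lambda P^*f(\theta_2)\,\frac{\sigma}{\sqrt{\log(1/\sigma)}}.
\]
Optimal treatment rules converge in $L^1$ to the one in \eqref{eq:GY}, and $\theta^*\to\theta_1$.
\item[(ii)] There is $c>0$ such that, for each $K$ and all sufficiently small $\sigma$, every feasible mechanism with at most $K$ contracts has value at most $V_0-c\sigma/K$. In particular, no such mechanism is optimal once $\sigma$ is small enough.
\end{enumerate}
\end{theorem}

The loss arises at $\theta_2$, where utility in \eqref{eq:GY} jumps by $P^*$. Under noise, utility must climb continuously, and a climb requires that some treated agents fail. A finite menu climbs in a few steps, near which many agents fail. A ladder climbs slowly and fails only the agents with very low scores, which are the most informative ones. In a closed program with small $\sigma$, Theorems~\ref{thm:main} and~\ref{thm:precise} together show that treatment strictly falls and then strictly rises, and that every optimal mechanism uses a continuum of tracks.

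\section{Applications}\label{sec:applications}

\subsection{Education and Placement}

A selective program writes letters only for its own students, and bases them on imperfect grades. Theorem~\ref{thm:main} suggests that it let applicants trade the odds of admission against the grade needed for a letter. It may also gain from a route with easy admission and little placement support. That route draws away weak applicants who would otherwise gamble on their grades.

\subsection{Industrial Policy and Firm Certification}

A local government supports firms and later nominates some of them for national recognition. Support for the weakest firms may look like a failure of targeting, but in the model it buys their withdrawal from the contest for nomination. By Theorem~\ref{thm:value}, this arrangement keeps its value when performance data are too poor to support nominations on their own.

\subsection{Incubators and Accelerators}

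An accelerator with an equity stake may care about the quality of the startups it promotes, and not only their number. The proof of Theorem~\ref{thm:main} covers this objective too. It uses only that the mechanism treats someone and maximizes $\int(bQ-\Lambda p)\D F$, with $b$ continuous and strictly increasing and $\Lambda\ge0$. Remark~\ref{rem:random} treats the case in which the score is itself the startup's realized quality.

\section{Conclusion}\label{sec:conclusion}

Non-monotone treatment does not depend on the sender's ability to catch every lie. In a closed program, optimal treatment is U-shaped at every level of noise, and the gain from coordination can be far larger than under perfect verification. Noise does change the optimal menu. The worst agents move ahead of the best, and a precise test calls for a ladder of tracks.

Two questions remain open. Theorem~\ref{thm:main} gives the shape of the solution, but not a formula for each standard. For open programs at a fixed noise level, we have not determined the whole shape of the treatment rule. Their schedules can have three levels, so the argument that orders contracts does not apply.

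\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We begin with facts used throughout. Since $\E_\theta s=0$ and $s$ is increasing, $h_c'(\theta)=\E_\theta[a_cs]\ge0$. These derivatives are uniformly bounded. In an incentive compatible mechanism, $U$ is the upper envelope of the curves in use. It is therefore nondecreasing and Lipschitz, with $U'(\theta)=h'_{c(\theta)}(\theta)$ almost everywhere.

Say that contracts converge if $p$ converges and $w$ converges almost everywhere. Their curves, and the derivatives of their curves, then converge uniformly by dominated convergence. By Helly's theorem, every sequence of contracts has a convergent subsequence. If $\theta_n\to\theta$ and $c(\theta_n)\to c$, then $h_c\le U$, with equality at $\theta$.

\begin{lemma}\label{lem:dual}
An optimal mechanism exists, and $V>0$. There are $\lambda\ge0$ and $\eta>0$ such that every optimal mechanism maximizes \eqref{eq:lagrangian} among incentive compatible mechanisms and satisfies obedience with equality.
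\end{lemma}

\begin{proof}
The objective and all constraints are linear in $(p,w)$. View a maximizing sequence as a bounded sequence in $L^2([0,1]\times\R)$, with Gaussian weight on $\R$. By weak compactness and Mazur's lemma, some sequence of convex combinations, still feasible and maximizing, converges almost everywhere. The contracts of almost every type then converge. The limit attains the supremum and satisfies capacity, obedience, and (IC) among these types. Give each remaining type a limit of the contracts of such types converging to it. This restores (IC) everywhere.

In \eqref{eq:blind}, take $P=\kappa/2$ and give the guarantee exactly to the types with $y>\tau$. This has positive value and leaves both capacity and obedience slack. Lagrange duality \citep[Section~8.6]{Luenberger} now gives $\lambda,\eta\ge0$ such that $V$ is the maximum of
\begin{equation}\label{eq:full}
\int Q\D F+\lambda\Bigl(\kappa-\int p\D F\Bigr)+\eta\int(y-\tau)Q\D F
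\end{equation}
over incentive compatible mechanisms. Every optimal mechanism attains this maximum and satisfies complementary slackness.

Suppose $\eta=0$. Evaluating \eqref{eq:full} at the common track $(\kappa,-\infty)$ gives $V\ge\kappa$. An optimal mechanism must then have $Q=p$ almost everywhere. Almost all of its payoff curves are constant, so (IC) makes $Q$ constant almost everywhere. This violates obedience, as $\int y\D F<\tau$. Hence $\eta>0$, and \eqref{eq:full} equals $\lambda\kappa+\eta\Lag$.
\end{proof}

Because $V>0$ and $(1+u)p\ge U\ge u\sup p$, every type has $p>0$ in an optimal mechanism.

Call a bounded measurable function $d$ on $\R$ \emph{humped} if it is not almost everywhere zero, and there is an interval $I$ with $d\ge0$ on $I$ and $d\le0$ off $I$. The interval may be empty or unbounded.

\begin{lemma}\label{lem:hump}
Let $d$ be humped, and let $D(\theta)=\E_\theta d$.
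\begin{enumerate}
\item[(a)] If $D(\theta)=D'(\theta)=0$, then $D(\theta')<0$ for all $\theta'\ne\theta$.
\item[(b)] If $\theta<\theta'<\theta''$, $D(\theta)\ge0$, and $D(\theta'')\ge0$, then $D(\theta')>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $s=s(\cdot\mid\theta)$. The hypothesis says that $\E_\theta d=\E_\theta[ds]=0$. So $d$ takes both signs on sets of positive measure. If $I$ were a half-line with endpoint $z_0$, then $d\,(s-s(z_0))$ would have constant sign, mean zero, and not vanish almost everywhere. This is impossible, so $I$ has finite endpoints $z_1<z_2$.

Let $\ell(z)=g(z\mid\theta')/g(z\mid\theta)$, and let $\tilde\ell$ be the affine function of $s$ that agrees with $\ell$ at $z_1$ and $z_2$. By Assumption~\ref{ass:test}, $\ell-\tilde\ell$ is negative on $(z_1,z_2)$ and positive outside $[z_1,z_2]$. Hence
\[
D(\theta')=\E_\theta[d\ell]=\E_\theta[d(\ell-\tilde\ell)]<0.
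\]

(b) Since $D(\theta)\ge0$, the interval $I$ has positive length. Suppose $D(\theta')\le0$. Then $D(x)/\Pr(z\in I\mid x)$ attains its minimum over $x\in[\theta,\theta'']$ at an interior point. Call the minimum $-\alpha\le0$. The function $d+\alpha\one_I$ is humped, and its expectation vanishes at that point together with its derivative. By (a), this expectation is negative at $\theta$. But it is at least $D(\theta)\ge0$, a contradiction.
\end{proof}

The payoff curve of a track with standard $t$ has logarithmic derivative
\[
e(t,\theta)=\frac{\partial_\theta S(t\mid\theta)}{u+S(t\mid\theta)}.
\]
Call the track \emph{lenient for $\theta$} if $e(t',\theta)<e(t,\theta)$ for all $t'<t$. Now $e(t,\cdot)\to0$ uniformly as $t\to\infty$, while $e(0,\cdot)$ is bounded away from zero. So all lenient standards lie below some $\bar t<\infty$.

\begin{lemma}\label{lem:replace}
Fix a type $\theta$ and a contract $c=(p,w)$ with $p>0$. Each of the following exists and has a payoff curve that lies weakly below $h_c$, with the same value and slope at $\theta$:
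\begin{enumerate}
\item[(a)] a track $(p^*,t^*)$ that is lenient for $\theta$, where $p^*<p$ unless $c$ is that track;
\item[(b)] a two-level contract with treatment probability $p$.
\end{enumerate}
If the new schedule is not almost everywhere equal to $a_c$, then the new curve is strictly below $h_c$ at every other type.
\end{lemma}

\begin{proof}
For $x\in[0,1]$, define $t_x$ by $S(t_x\mid\theta)=x$, and put $\Gamma(x)=\E_\theta[s\one\{z\ge t_x\}]$. The function $\Gamma$ is continuous and vanishes at $0$ and $1$. It is strictly concave, because $\Gamma'(x)=s(t_x\mid\theta)$. Also $e(t_x,\theta)=\Gamma(x)/(u+x)$.

Let $q=w/p$, $\bar x=\E_\theta q$, and $\zeta=\E_\theta[qs]$. Monotonicity of $q$ gives $\zeta\ge0$. The Neyman--Pearson lemma gives $\zeta\le\Gamma(\bar x)$, with equality only if $q=\one\{z\ge t_{\bar x}\}$ almost everywhere.

Take $k=u$ for (a) and $k=0$ for (b). Part (b) is trivial if $\bar x=0$, so we may assume $k+\bar x>0$. Let $x^*$ be the largest $x\in[\bar x,1]$ with
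\begin{equation}\label{eq:match}
\frac{\Gamma(x)}{k+x}=\frac{\zeta}{k+\bar x}.
\end{equation}
It exists by the intermediate value theorem. Put $t^*=t_{x^*}$ and $r=(k+\bar x)/(k+x^*)\le1$, and consider
\[
d=r\bigl(k+\one\{z\ge t^*\}\bigr)-(k+q).
\]
This function is nonpositive below $t^*$ and nonincreasing from $t^*$ on. It is therefore humped or almost everywhere zero. The choice of $r$ gives $\E_\theta d=0$, and \eqref{eq:match} gives $\E_\theta[ds]=0$. By Lemma~\ref{lem:hump}(a), either $d$ vanishes almost everywhere or its expectation is negative at every other type.

For $k=0$, the schedule $a_c+pd$ is that of the two-level contract with $\rho=r$ and standard $t^*$. For $k=u$, it is that of the track $(rp,t^*)$. This track is lenient, since the left side of \eqref{eq:match} is below the right side for all $x>x^*$. Finally, $r=1$ forces $x^*=\bar x$ and $\zeta=\Gamma(\bar x)$, so that $c$ is this track.
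\end{proof}

The construction is measurable in the type and the contract. Applied to any measurable set of types, it leaves $U$ unchanged and lowers payoff curves, so it preserves (IC). For the rest of this appendix, fix an optimal mechanism.

\begin{lemma}\label{lem:right}
Almost every type above $\theta^*$ receives a track that is lenient for him, and part (i) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
\emph{Tracks.} Apply Lemma~\ref{lem:replace}(a) to all types above $\theta^*$. This raises $\Lag$ by $\int_{\theta^*}^1\gamma\,(p-p^*)\D F$, and $\gamma>0$ on this range. Hence the set $\Theta_0$ of types in $(\theta^*,1)$ who already hold a track lenient for them has full measure in that interval.

\emph{Order.} Let $\theta<\theta'$ in $\Theta_0$ hold the tracks $c=(p,t)$ and $c'=(p',t')$, and suppose $t'<t$. Put $\alpha=h_c(\theta)/h_{c'}(\theta)$, which is at least one by (IC). Let $d=\alpha a_{c'}-a_c$, so that $D(\theta)=0$. If $\alpha p'\ge p$, then $d$ is nonnegative, and positive on $[t',t)$, which is impossible. So $\alpha p'<p$. Then $d$ is negative off $[t',t)$ and constant on it, and is therefore humped.

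By (IC) for $\theta'$ and $\alpha\ge1$, we have $D(\theta')\ge0$. Lemma~\ref{lem:hump}(b) gives $D>0$ on $(\theta,\theta')$. But leniency gives
\[
D'(\theta)=h_c(\theta)\bigl[e(t',\theta)-e(t,\theta)\bigr]<0,
\]
a contradiction. Thus $t\le t'$. By (IC), $t=t'$ implies $p=p'$, and $t<t'$ implies $p<p'$.

\emph{Continuity.} Fix $\theta^\circ\in(\theta^*,1)$. Let $(p_-,t_-)$ and $(p_+,t_+)$ be the left and right limits of the tracks along $\Theta_0$, with curves $h_-$ and $h_+$. Both curves lie below $U$ and touch it at $\theta^\circ$. By the envelope formula, their slopes there are the one-sided derivatives of $U$. Suppose the two limits differ. Then $t_-<t_+\le\bar t$ and $0<p_-<p_+$.

Leniency gives in the limit that $e(t,\theta^\circ)\le e(t_+,\theta^\circ)$ for all $t<t_+$. The function $\Gamma(x)/(u+x)$ is strictly quasiconcave, so equality at $t_-$ would violate this bound between $t_-$ and $t_+$. Therefore
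\[
\delta:=h_+'(\theta^\circ)-h_-'(\theta^\circ)>0.
\]
The average of the two contracts is not a track. Lemma~\ref{lem:replace}(a), applied to it at $\theta^\circ$, gives a track $(p^*,t^*)$ with $2p^*<p_-+p_+$. Its schedule is below the average schedule at large $z$. So its curve $h^*$ is strictly below $(h_-+h_+)/2$, and hence below $U$, away from $\theta^\circ$. Near $\theta^\circ$,
\[
U(\theta)-h^*(\theta)=\tfrac\delta2|\theta-\theta^\circ|+o(|\theta-\theta^\circ|).
\]

For small $\varepsilon>0$, give the track $((1+\varepsilon)p^*,t^*)$ to all types who strictly prefer it. This preserves (IC). These types lie within $O(\varepsilon)$ of $\theta^\circ$, and on each side they form a set of length $2\varepsilon U(\theta^\circ)/\delta+o(\varepsilon)$. Each gains $O(\varepsilon)$ in utility. Hence $\Lag$ changes by
\[
\frac{2\varepsilon U(\theta^\circ)}{\delta}\,\gamma(\theta^\circ)f(\theta^\circ)\,(p_-+p_+-2p^*)+o(\varepsilon)>0,
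\]
contradicting optimality. The one-sided limits therefore agree at every point, and they define the continuous functions in part (i).
\end{proof}

\begin{lemma}\label{lem:left}
Part (ii) of Theorem~\ref{thm:main} holds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:replace}(b) to every type. All contracts are now two-level, and $p$, $Q$ and $U$ are unchanged. Give type $\theta^*$ the limit of the tracks to its right. The mechanism remains optimal.

Fix $\hat\theta\in(0,\theta^*]$, with contract $\hat c$ and treatment probability $\hat p$. Let $A=\{\theta<\hat\theta:p(\theta)<\hat p\}$. We show that $A$ is null. Let $M$ be the closure of the set of contracts in use whose treatment probability is at least $\hat p$. This set is compact in the parameters $(p,\rho,t)$, it contains $\hat c$, and all its curves lie below $U$. Give each type in $A$ a favorite element of $M$, chosen measurably, and leave the other types alone.

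We check (IC). Types outside $A$ keep their utility, and no curve exceeds $U$. A type $\theta\in A$ prefers no element of $M$ to his new contract. Any other contract $c''$ still in use has treatment probability below $\hat p$, so it belongs to a type $\theta''>\hat\theta$. Let $d=a_{c''}-a_{\hat c}$. This function is negative below the standard of $c''$ and nonincreasing from there on, so it is humped or almost everywhere zero. The original incentive constraints give $D(\hat\theta)\le0\le D(\theta'')$. If $D(\theta)>0$, then Lemma~\ref{lem:hump}(b) would give $D(\hat\theta)>0$. So $\theta$ weakly prefers $\hat c$ to $c''$, and (IC) holds.

On $A$, utility has weakly fallen and treatment has strictly risen. Below $\theta^*$ we have $\gamma<0$, and hence $b<0$. By \eqref{eq:lagrangian}, $\Lag$ has strictly risen unless $A$ is null.

Now define the nonincreasing function $\tilde p(\theta)=\operatorname{ess\,inf}_{(0,\theta)}p$. We have shown that $p\le\tilde p$ on $(0,\theta^*]$. Conversely, almost every $\theta$ satisfies $p(\theta)\ge\tilde p(x)$ for all rational $x>\theta$, and $\tilde p$ has at most countably many jumps. So $p=\tilde p$ almost everywhere on $(0,\theta^*)$. Moreover $\tilde p\ge\tilde p(\theta^*)\ge p(\theta^*+)$ there. Finally, $Q=U-up$ is nondecreasing because $U$ is.
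\end{proof}

\begin{lemma}\label{lem:bottom}
If $\gamma(0)<0$, then $p(0+)=\min\{1,U(0)/u\}$. If $\gamma(0)>0$, then $p(0+)=U(0)/(1+u)$.
\end{lemma}

\begin{proof}
A contract that gives some type the utility $\bar U$ has
\[
\frac{\bar U}{1+u}\le p\le\min\Bigl\{1,\frac{\bar U}{u}\Bigr\}.
\]
Each $p$ in this range is attained by the contract with constant $w=\bar U-up$, which gives $\bar U$ to every type. Give all types in $[0,\varepsilon]$ such a contract with $\bar U=U(\varepsilon)$. Use the largest $p$ if $\gamma(0)<0$ and the smallest if $\gamma(0)>0$. Since $U$ is nondecreasing, (IC) is preserved.

The utility of these types changes by $O(\varepsilon)$. If the stated equality failed, then for small $\varepsilon$ the term $-\gamma p$ would rise by at least a fixed positive amount for almost all of them. So $\Lag$ would rise, a contradiction.
\end{proof}

If $\theta^*>0$, then $\gamma(0)<0$. Type $0$ can imitate types near $1$, so
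\[
U(0)\ge p(1-)\bigl[u+S(\bar t\mid0)\bigr]>u\,p(1-).
\]
Lemma~\ref{lem:bottom} now gives part (iii). This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}[Random treatment effects]\label{rem:random}
Suppose that $z=\theta+\sigma N$ and that treated quality is $z+v$. The sender then observes quality, but the agent knows only its mean $y(\theta)=\theta+v$. Let $f$ be continuously differentiable. Since $\E_\theta[(z-\theta)w_\theta]=\sigma^2U'(\theta)$, the Lagrangian gains the term
\[
\sigma^2\int U'\D F=\sigma^2\Bigl[f(1)U(1)-f(0)U(0)-\int Uf'\D\theta\Bigr].
\]
Lemma~\ref{lem:dual} holds with this term added. Replacement does not affect the term, and the insertion in Lemma~\ref{lem:right} changes it by $O(\varepsilon^2)$. The deletion in Lemma~\ref{lem:left} weakly raises it if $f$ is nondecreasing on $[0,\theta^*]$. So part (i) still holds, and part (ii) holds under that condition on $f$.
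\end{remark}

\section{Proofs of Corollary~\ref{cor:strict} and Theorem~\ref{thm:value}}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
Suppose $V=V^S$, so that a common contract is optimal. By Theorem~\ref{thm:main} it is a track $(p,t)$, with $0<p\le\kappa<1$. Obedience binds, so $t=t^S$. This standard is finite and does not depend on $u$.

We have $U(0)/(1+u)<p<\min\{1,U(0)/u\}$. Lemma~\ref{lem:bottom} therefore forces $\gamma(0)=0$, which says that $u\,(H-y(0))=\Lambda$. The track also maximizes $\Lag$ among common tracks. The first-order conditions in $t$ and $p$ give
\[
H=\E[y\mid z=t^S]>y(0),\qquad\Lambda=\int(y(\theta)-H)\,S(t^S\mid\theta)\D F(\theta).
\]
Neither depends on $u$. So at most one $u$ satisfies $\gamma(0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
We use one observation twice. If $0\le Q\le M$ satisfies obedience, then the top types of mass $\int Q\D F/M$ have mean quality at least $\tau$. This holds because moving the recommendations to those types can only raise the mean. Let $(p,Q)$ solve the perfect-verification problem, and put $P=\sup p$.

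\emph{Lower bound.} Offer the two tracks in \eqref{eq:blind} with $\alpha P$ in place of $P$, where $\alpha=u(1+u)/(1+u+u^2)<1$. Give the guarantee to the top types of mass $V_0/P$. This is incentive compatible and obedient. Its value is $\alpha uV_0/(1+u)$, which is the stated bound. For capacity, note that $V_0\le\kappa$, and that integrating $up+Q\ge uP$ gives $P-V_0/u\le\kappa$. The mass treated is
\[
\alpha\Bigl(P-\frac{V_0}{1+u}\Bigr)=\alpha\Bigl(P-\frac{V_0}u+\frac{V_0}{u(1+u)}\Bigr)\le\alpha\kappa\Bigl(1+\frac1{u(1+u)}\Bigr)=\kappa.
\]

\emph{Perfect verification.} Since $(1+u)p\ge uP$, we have $\kappa\ge uP/(1+u)$. A separated design can treat everyone with probability $\kappa$ and recommend a treated type $\theta$ with probability $Q(\theta)/P$. Hence $V_0^S\ge\kappa V_0/P\ge uV_0/(1+u)$.

\emph{Large noise.} Under the Gaussian test, every payoff curve has slope at most $1/\sigma$. With a common contract, $Q$ therefore varies by at most $1/\sigma$. Obedience gives
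\[
0\le V^S\int(y-\tau)\D F+\frac{\max|y-\tau|}{\sigma}.
\]
So $V^S\to0$, while $V$ stays bounded away from zero.

\emph{Sharpness.} Let $\mu$ be the mass of the top set of types whose mean quality is $\tau$. An optimal mechanism has $Q\le U(1)/(1+u)$, so the observation gives $V\le\mu U(1)/(1+u)$. Capacity gives $u\kappa\ge\int(U-Q)\D F\ge U(1)-1/\sigma-V$. Together these yield
\[
\limsup_{\sigma\to\infty}V\le\frac{\kappa u\mu}{1+u-\mu}.
\]
Take $\kappa\le u/(1+u)$ and a small $\varepsilon>0$. Choose $y$ with values in $[\tau-1,\tau-1+\varepsilon]$ outside the top types of mass $\varepsilon$, and with $\int(y-\tau)\D F=u/(1+u)$ over those top types. Under perfect verification, set $p=Q=P$ for the top types and $p=Q=uP/(1+u)$ for the rest, with $P\le1$ chosen to exhaust capacity. This is obedient, so $V_0=\kappa$. As $\varepsilon\to0$, we have $\mu\to u/(1+u)$, and the bound above tends to $u^2V_0/(1+u+u^2)$.
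\end{proof}

\section{Proofs of Proposition~\ref{prop:open} and Theorem~\ref{thm:precise}}\label{app:precise}

In an open program, the integrand of $\Lag$ is
\begin{equation}\label{eq:openL}
bQ+(b-v)Q^0-\Lambda p=bU-\gamma p-vQ^0.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:open}]
Existence and duality follow as in Lemma~\ref{lem:dual}. If $\eta=0$, then evaluating the Lagrangian at the mechanism that treats with probability $\kappa$ and recommends everyone gives $V\ge1$. This contradicts $\tau>\int\theta\D F+v\kappa$. So $\eta>0$.

Apply Lemma~\ref{lem:replace}(a) to the part $(p,w)$ of each contract above $\theta^*$ with $p>0$. Keep $w^0$, which stays feasible because $p$ falls. This preserves (IC), $U$ and $Q^0$. By \eqref{eq:openL}, $(p,w)$ must already be a lenient track for almost all these types.

Let $\theta^*>0$ and $\bar p=\min\{1,U(0)/u\}$. The incentive constraints of type $0$ give $p\le\bar p$ everywhere. If $\operatorname{ess\,sup}_{[0,\varepsilon]}p<\bar p$ for some $\varepsilon$, then the change in Lemma~\ref{lem:bottom}, with $w^0=0$, raises $\Lag$. This proves the equality in the proposition. Finally, $U(0)>0$, and almost every type above $\theta^*$ has $p\le U(0)/(u+S(\bar t\mid0))$. This bound is strictly below $U(0)/u$, which gives the strict inequality.
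\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Write $\phi$ and $\Phi$ for the standard normal density and distribution function, and put $\omega=\sigma/\sqrt{\log(1/\sigma)}$. For a closed program, set $w^0=Q^0=0$ throughout. Let $G_\sigma(\lambda,\eta)$ be the supremum of \eqref{eq:full}, including the terms in $Q^0$, over incentive compatible mechanisms. Define $G_0$ in the same way for perfect verification. These functions are convex, and $G_\sigma\le G_0$. Duality, as in Lemma~\ref{lem:dual}, gives $V_\sigma=\min G_\sigma$ for $\sigma\ge0$, and the minimizers are the multipliers.

\paragraph{Step 1: The shortfall of each type.}
Let $(\lambda,\eta)$ minimize $G_0$. Given $P^*$, the allocation \eqref{eq:GY} maximizes the Lagrangian type by type. We have $\eta>0$, since otherwise recommending the bottom group would raise it. At each cutoff the two adjacent allocations are equally good, so
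\begin{equation}\label{eq:cutoffs}
\theta_1=H-v-\Lambda/u,\qquad\theta_2=H-v+\Lambda,
\end{equation}
and $\theta_3=H$ in an open program. Thus the minimizer is unique, and $\lambda>0$ because $\theta_1<\theta_2$.

For multipliers in a small compact neighborhood $\mathcal N$ of this minimizer, define cutoffs by the same formulas. Let $m(\theta,P)$ be the value of \eqref{eq:openL} at the allocation \eqref{eq:GY} with these cutoffs. It is affine in $P$. Take any allocation with $p\le P$ and $U\ge uP$. Write $W=p-Q$ for wasted treatment and $X=U-uP$ for excess utility. Direct substitution shows that \eqref{eq:openL} falls short of $m(\theta,P)$ by
\begin{equation}\label{eq:short}
R=\begin{cases}
\frac\Lambda uX+(\theta_1-\theta)Q+(\theta_1+v-\theta)Q^0,&\theta\le\theta_1,\\[3pt]
\frac{\theta_2-\theta}{1+u}X+\frac{u(\theta-\theta_1)}{1+u}W+\bigl(H-\theta-\frac{\theta_2-\theta}{1+u}\bigr)Q^0,&\theta_1<\theta\le\theta_2,\\[3pt]
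(\theta-\theta_2)(P-Q)+\Lambda W+(H-\theta)Q^0,&\theta_2<\theta\le\theta_3,\\[3pt]
(H-\theta_2)(P-Q)+\Lambda W+(\theta-H)(1-Q-Q^0),&\theta>\theta_3.
\end{cases}
\end{equation}
Every term is nonnegative. In the second line, the coefficient of $W$ rises to $\Lambda$ at $\theta_2$.

It follows that $G_0=\lambda\kappa+\eta\max_{P\in[0,1]}\int m\D F$ on $\mathcal N$. At the minimizer of $G_0$, the maximum is attained at the interior point $P^*$, so $\int m\D F$ does not depend on $P$. With these multipliers, every feasible mechanism under any test satisfies, for $P=\sup p$,
\begin{equation}\label{eq:loss}
V_0-\text{value}\ \ge\ \eta\int R\D F+\lambda\Bigl(\kappa-\int p\D F\Bigr).
\end{equation}

\paragraph{Step 2: Utility must climb near $\theta_2$.}
Take any feasible mechanisms whose loss $V_0-\text{value}$ is at most $\sigma$, as $\sigma\to0$. Mechanisms with a larger loss satisfy both lower bounds trivially. By \eqref{eq:loss}, each term of \eqref{eq:short} has integral $O(\sigma)$, and $\int p\D F\to\kappa$. Let $p_0$ be the treatment rule in Assumption~\ref{ass:interior}. Reading \eqref{eq:short} line by line shows that $p-(P/P^*)p_0\to0$ in measure. Since $\int p_0\D F=\kappa$, we get $P\to P^*$ and $p\to p_0$ in $L^1$.

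Let $L=\sqrt\sigma\log(1/\sigma)$ and $J=[\theta_2-L,\theta_2+L]$. Recall that $U$ is nondecreasing and that $U\ge(1+u)Q$. The first terms of the second and third lines of \eqref{eq:short} then give
\[
L^2X(\theta_2-L)=O(\sigma),\qquad L^2\bigl[(1+u)P-U(\theta_2+L)\bigr]^+=O(\sigma).
\]
So $U$ rises by at least $P^*-o(1)$ across $J$.

For almost every $\theta$, we have $\sigma U'(\theta)=\E[Nw_\theta]+\E[Nw^0_\theta]$, where both functions are evaluated at $\theta+\sigma N$. For each $\delta>0$, there is $C_\delta$ with $x\le\delta(e^{x-1/2}-1)+C_\delta$ for all real $x$. The likelihood ratio of type $\theta+\sigma$ to type $\theta$ is $e^{N-1/2}$. Type $\theta+\sigma$ can imitate $\theta$, and $w_\theta$ is nondecreasing. Therefore
\[
\E[Nw^0_\theta]\le\delta\bigl(\E_{\theta+\sigma}w_\theta^0-\E_\theta w_\theta^0\bigr)+C_\delta Q^0(\theta)\le\delta\bigl[U(\theta+\sigma)-U(\theta)\bigr]+C_\delta Q^0(\theta).
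\]
The range of $U$ has length at most one, so the bracket integrates to at most $\sigma$. Integrating over $J$ gives
\begin{equation}\label{eq:climb}
\sigma\bigl(P^*-\delta-o(1)\bigr)\le\int_J\E[Nw_\theta]\D\theta+C_\delta\int_JQ^0\D\theta.
\end{equation}
By \eqref{eq:short}, there is also a constant $c_0>0$ such that
\begin{equation}\label{eq:window}
R\ge(\Lambda-o(1))W+c_0Q^0\quad\text{on }J.
\end{equation}

\paragraph{Step 3: Lower bounds on the loss.}
For any $k>0$, since $0\le p-w_\theta\le1$,
\[
\E[Nw_\theta]=\E[-N(p-w_\theta)]\le kW+\E(-N-k)^+\le kW+\phi(k).
\]
Choose $k$ with $\phi(k)=\sqrt\sigma/\log^2(1/\sigma)$. Then $k\sim\sqrt{\log(1/\sigma)}$ and $L\phi(k)=o(\sigma)$. Dividing \eqref{eq:climb} by $k$ gives
\[
\int_J\Bigl(W+\frac{C_\delta}kQ^0\Bigr)\D\theta\ge\bigl(P^*-\delta-o(1)\bigr)\omega.
\]
Since $C_\delta/k\to0$, \eqref{eq:loss} and \eqref{eq:window} show that the loss is at least $\lambda f(\theta_2)(P^*-\delta-o(1))\omega$. As $\delta$ is arbitrary, this is the lower bound in (i).

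Now suppose that at most $K$ contracts are used, and put $x=P^*/(4K)$. For a fixed contract, $p-\E_\theta w$ is a nonnegative, nonincreasing function of $\theta$, with derivative $-\E[Nw]/\sigma$. So the types who hold that contract and have $W\le x$ contribute at most $\sigma x$ to the first integral in \eqref{eq:climb}. Types with $W>x$ have $\E[Nw_\theta]\le1\le W/x$. With $\delta=P^*/4$, \eqref{eq:climb} becomes
\[
\sigma\Bigl(\frac{P^*}2-o(1)\Bigr)\le\frac{4K}{P^*}\int_JW\D\theta+C_\delta\int_JQ^0\D\theta.
\]
Together with \eqref{eq:loss} and \eqref{eq:window}, this gives a loss of at least $c\sigma/K$, with $c$ independent of $K$.

\paragraph{Step 4: A ladder.}
Fix multipliers in $\mathcal N$ and $P\in(0,1]$. We construct an incentive compatible mechanism with $\sup p=P$ and
\begin{equation}\label{eq:ladder}
\int R\D F\le\Lambda Pf(\theta_2)\,\omega+o(\omega),
\end{equation}
uniformly in these parameters. Reset $L=\sqrt\sigma/\log(1/\sigma)$, and put $\xi=\sigma\log(1/\sigma)$. Call a quantity \emph{negligible} if it is smaller than every power of $\sigma$, as $\Phi(-\xi/\sigma)$ is. Let $p_b=(1+\sigma^2)uP/(1+u)$, and define $\beta$ by $p_be^{\beta L}=P$. Offer the \emph{base track} $(p_b,\theta_1)$ and the \emph{rungs}
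\[
\bigl(p_be^{\beta(t-\theta_2)},\,t\bigr),\qquad t\in[\theta_2,\theta_2+L].
\]
In an open program, add $w^0=(1-P)\one\{z\ge H\}$ to every contract. This is feasible and does not affect choices, so we omit it when comparing payoffs. Let each type choose a favorite contract.

Write $k=(\theta-t)/\sigma$ and $r(k)=\phi(k)/(u+\Phi(k))$. The logarithm of the payoff from a rung has derivative $\beta-r(k)/\sigma$ in $t$. The function $r$ is single-peaked, by the strict concavity of $\Gamma$, and it vanishes at $\pm\infty$. Also $\beta\sigma$ is of order $\sqrt\sigma\log(1/\sigma)$. So $r=\beta\sigma$ has two roots $k_-<0<k_+$, with $|k_\pm|\sim\sqrt{\log(1/\sigma)}$. The payoff is decreasing in $t$ when $k\in(k_-,k_+)$ and increasing otherwise.

Let $J'=[\theta_2-\xi,\theta_2+L+\xi]$. For types outside $J'$, the best rung is the top one. Comparing it with the base track gives four cases.
\begin{itemize}
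\item Types below $\theta_1-\xi$ take the top rung, and $R$ is negligible.
\item Types within $\xi$ of $\theta_1$ have $X=O(\sigma^2)$ under either choice, so $R=O(\xi)$.
\item Types between $\theta_1+\xi$ and $\theta_2-\xi$ take the base track, and $R=O(\sigma^2)$.
\item Types above $J'$ take the top rung. Up to a negligible term, $R\le|\theta-H|\,\Phi(-|\theta-H|/\sigma)$.
\end{itemize}
Together these types contribute $O(\xi^2)=o(\omega)$ to $\int R\D F$.

We claim that every type in $J'$ chooses a standard with $k\ge k_+$. This is clear if he takes the base track. The lowest rung is worse than the base track and is never chosen. At any other chosen rung the derivative in $t$ is nonnegative, so $k\ge k_+$ or $k\le k_-$. Suppose $k\le k_-$. Then the payoff keeps increasing in $t$, so he is on the top rung and gets $P(u+o(1))$. If $\theta\le\theta_2+L/2$, this $o(1)$ is negligible, and the base track is better. If $\theta>\theta_2+L/2$, the rung $t=\theta_2+L/4$ is better, since it pays $(1+o(1))uP(1+1/u)^{1/4}$. This proves the claim.

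Let $U_1=up+Q$, which is the upper envelope of the curves of the offered tracks. It takes values in $[uP,(1+u)P]$. Since $\Phi(-k)\le\phi(k)/k$ for $k>0$, almost every type in $J'$ has
\[
W=p\,\Phi(-k)\le\frac{p\,\phi(k)}{k_+}=\frac{\sigma U_1'}{k_+}.
\]
Thus $\int_{J'}W\D\theta\le\sigma P/k_+$. On $J'$ we have $R\le\Lambda W+O(L)$, and $L^2=o(\omega)$. This proves \eqref{eq:ladder}.

\paragraph{Step 5: Upper bound on the loss.}
By \eqref{eq:ladder}, $G_\sigma\to G_0$ uniformly on $\mathcal N$. The functions are convex, and $G_0$ has a unique minimizer, which is interior to $\mathcal N$. So any minimizers $(\lambda_\sigma,\eta_\sigma)$ of $G_\sigma$ converge to $(\lambda,\eta)$. By \eqref{eq:prices} and \eqref{eq:cutoffs}, $\theta^*\to\theta_1$.

Apply \eqref{eq:ladder} with the multipliers $(\lambda_\sigma,\eta_\sigma)$ and $P=P^*$. This gives
\[
V_\sigma=G_\sigma(\lambda_\sigma,\eta_\sigma)\ge\lambda_\sigma\kappa+\eta_\sigma\int m(\theta,P^*)\D F-\lambda P^*f(\theta_2)\,\omega-o(\omega),
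\]
where $m$ is computed at those multipliers. The first two terms sum to at least $V_0$. Indeed, the solution in Assumption~\ref{ass:interior} satisfies capacity and obedience, and its shortfall \eqref{eq:short} is nonnegative.

This is the upper bound in (i). It shows that optimal mechanisms lose less than $\sigma$ for small $\sigma$, so Step~2 gives the convergence of their treatment rules. Since $\omega=o(\sigma)$, the last sentence of (ii) follows as well.
\end{proof}

\end{document}
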